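\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dep}{dep}

\newtheorem{q}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\rel}[1]{\mathrel{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PE}{{\sim_{PA}}}

\title[Word problems and provable equivalence]
{Effective inseparability, word problems, and provable equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider groups and semigroups whose word problem is a computably
enumerable (c.e.) equivalence relation with pairwise effectively inseparable
classes. We show (Theorems~\ref{thm:groups} and~\ref{thm:semigroups}) that in
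the finitely generated case such a word problem is uniformly finitely
precomplete. It follows (Theorem~\ref{thm:main}, solving a problem of Nies
and Sorbi~\cite{NS}) that there are a finitely presented group $G$ and a
computable bijection between the words of $G$ and the sentences of arithmetic
which turns equality in $G$ into provable equivalence in Peano Arithmetic.
Some finiteness assumption is necessary: there is
(Theorem~\ref{thm:not-ufp}, solving a problem in~\cite{ceers}) a c.e.\
abelian group whose word problem is uniformly effectively inseparable but not
uniformly finitely precomplete. In fact (Theorem~\ref{thm:types}) such groups
realize infinitely many computable isomorphism types of equivalence
relations. As applications, provable equivalence is also realized by the
conjugacy relation of a finitely presented group
(Corollary~\ref{cor:conjugacy}), and by the isomorphism relation on a
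decidable set of finite group presentations (Corollary~\ref{cor:iso}).
\end{abstract}

\maketitle

\section{Introduction}
Two equivalence relations $R,S$ on the set $\omega$ of natural numbers are
\emph{computably isomorphic} (notation: $R\simeq S$) if some computable
permutation $f$ of $\omega$ satisfies
\[
x\rel{R}y \Leftrightarrow f(x)\rel{S}f(y)
\]
for all $x,y$. If $f$ is only required to be a computable function, then $R$
is \emph{reducible} to $S$. A computably enumerable (c.e.) equivalence
relation is called a \emph{ceer}, and a ceer is \emph{universal} if all ceers
are reducible to it. We refer to \cite{survey,ceers} for the general theory.

There are two classical sources of ceers. The first is provable equivalence
of sentences in a formal system. By the work of Pour-El and Kripke~\cite{PK},
all consistent c.e.\ extensions of Peano Arithmetic $PA$ give the same ceer
up to computable isomorphism. We denote it by $\PE$. The second source is
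word problems.

\begin{defn}
A \emph{c.e.\ group} is a structure $G=\langle\omega,\cdot,{}^{-1},1,=_G
\rangle$ in which the operations are computable, $=_G$ is a c.e.\ congruence,
and the quotient by $=_G$ is a group. The ceer $=_G$ is the \emph{word
problem} of $G$. A \emph{c.e.\ semigroup} is defined in the same way.
Algebraic terms, such as ``finitely generated'' or ``normal closure'', refer
to the quotient.
\end{defn}

A group presented by finitely many generators and a c.e.\ set of relators is
regarded as a c.e.\ group by numbering its words. Miller~\cite{Miller71}
constructed a finitely presented group whose word problem is universal, so
that this word problem and $\PE$ are reducible to each other. For ceers,
however, mutual reducibility is much weaker than computable isomorphism. For
instance, if $=_G$ is universal then so is the word problem of
$G\times\mathbb{Z}/2\mathbb{Z}$, but the latter has a non-constant computable
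invariant and $\PE$ has none. Nies and Sorbi~\cite{NS} raised the following
question; see also \cite{DSS}.

\begin{q}\label{q:NS}
Is there a finitely presented group $G$ with ${=_G}\simeq\PE$?
\end{q}

Three properties of ceers, recalled in Section~\ref{sct:ceers}, are relevant
here. In increasing order of strength, a ceer may be \emph{effectively
inseparable} (\emph{e.i.}), \emph{uniformly effectively inseparable}
(\emph{u.e.i.}), or \emph{uniformly finitely precomplete} (\emph{u.f.p.}).
By a theorem going back to Montagna (Fact~\ref{fact:Montagna} below),
Question~\ref{q:NS} asks exactly for a finitely presented group with u.f.p.\
word problem. Nies and Sorbi obtained one with u.e.i.\ word problem. What
remained was therefore a special case of the following question of Andrews,
Lempp, Miller, Ng, San Mauro and Sorbi~\cite{ceers}.

\begin{q}\label{q:uei}
Is every u.e.i.\ ceer u.f.p.?
\end{q}

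We answer Question~\ref{q:NS} positively (Theorem~\ref{thm:main}) and
Question~\ref{q:uei} negatively (Theorem~\ref{thm:not-ufp}).

The idea behind the positive answer comes from Andrews and Sorbi~\cite{AS}.
They prove that equality in a c.e.\ bounded lattice is u.f.p.\ as soon as the
classes of $0$ and $1$ are e.i. The Recursion Theorem supplies elements $c_d$
which can later be forced to equal $0$ or $1$, and then
$\bigvee_{d\in D}(d\wedge c_d)$ can later be forced to equal any member of
the finite set $D$. Thus the algebraic operations spread control over one
pair of classes to the whole structure. Delle Rose, San Mauro and
Sorbi~\cite{DSS} carried this over to rings, and realized $\PE$ as the word
problem of a non-commutative c.e.\ ring.

A group has no operation with which to erase $d$, as $d\wedge 0$ does.
Instead we write $d$ in terms of finitely many fixed elements, and substitute
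controlled elements for these. The resulting proof is short. It shows that
for finitely generated groups, and by a padding argument for finitely
generated semigroups, the three properties above coincide
(Theorems~\ref{thm:groups} and~\ref{thm:semigroups}).

For lattices, u.e.i.\ implies u.f.p.\ without any finiteness assumption
\cite{AS}. For groups this is false, and our counterexample to
Question~\ref{q:uei} is the word problem of a c.e.\ group of exponent $2$,
built by a priority argument. The same method yields infinitely many pairwise
non-isomorphic u.e.i.\ word problems (Theorem~\ref{thm:types}).
Section~\ref{sct:applications} applies the positive results to cosets,
conjugacy, and the isomorphism problem.

\subsection{Notations and conventions}
Infinite decidable sets of finite objects (words, sentences, presentations)
are identified with $\omega$ through computable bijections. We write $\phi_e$
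for the $e$-th partial computable function, $W_e$ for its domain, and $[x]_R$
for the $R$-class of $x$. A ceer is \emph{non-trivial} if it has at least two
classes. For $\eps\in\{0,1\}$ let
\[
K_\eps=\{n:\phi_n(0)\!\downarrow\,=\eps\}.
\]
In the priority arguments we use an infinite computable list of
\emph{controlled indices}. These are indices $n$, provided by the Recursion
Theorem, such that $\phi_n(0)$ is undefined unless the construction assigns
it a value.

\section{Ceers, links and switches}\label{sct:ceers}
A disjoint pair $(A,B)$ of c.e.\ sets is \emph{e.i.} if it has a
\emph{productive function}, that is, a computable function $p$ such that
$p(u,v)\notin W_u\cup W_v$ whenever $W_u\supseteq A$ and $W_v\supseteq B$ are
disjoint. It is well known that allowing $p$ to be partial makes no
difference, here or in the next definition; see \cite{AS,Soare}.

\begin{defn}
A non-trivial ceer $R$ is
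\begin{itemize}
\item \emph{e.i.} if $([x]_R,[y]_R)$ is e.i.\ for all inequivalent $x,y$;
\item \emph{u.e.i.} if moreover an index of a productive function for
  $([x]_R,[y]_R)$ can be computed from $x,y$;
\item \emph{u.f.p.} if it has a \emph{totalizer}: a computable function
  $k(D,e,x)$, where $D$ ranges over finite sets, such that
  $k(D,e,x)\rel{R}\phi_e(x)$ whenever $\phi_e(x)$ is defined and equivalent
  to a member of $D$.
\end{itemize}
A \emph{diagonal function} for $R$ is a computable function $\delta$ such
that no $x$ is equivalent to $\delta(x)$.
\end{defn}

It will be convenient to express all three properties in the same terms.

\begin{defn}
Let $R$ be a ceer. A \emph{link} from $x$ to $y$ is a total computable
function $h$ such that
\[
n\in K_0\Rightarrow h(n)\rel{R}x,
\qquad
n\in K_1\Rightarrow h(n)\rel{R}y.
\]
A total computable function $\sigma(x,y,n)$ is a \emph{switch} for $R$ if
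$\sigma(x,y,\cdot)$ is a link from $x$ to $y$ for all $x,y$. It is a
\emph{weak switch} if this holds for all inequivalent $x,y$.
\end{defn}

Between equivalent numbers there is always a constant link. But a switch must
produce its link without knowing whether $x\rel{R}y$, and this is what
distinguishes switches from weak switches. The next lemma is essentially due
to Smullyan~\cite{Smullyan}.

\begin{lemma}\label{lem:link}
Let $x,y$ be inequivalent under a ceer $R$. Then $([x]_R,[y]_R)$ is e.i.\ if
and only if there is a link from $x$ to $y$. An index of a productive
function can be computed from an index of a link.
\end{lemma}

\begin{proof}
Let $p$ be productive. Given $n$, use the Recursion Theorem to compute $u,v$
such that, for $c=p(u,v)$,
\[
W_u=[x]_R\cup\{c: n\in K_1\},\qquad W_v=[y]_R\cup\{c:n\in K_0\}.
\]
If $n\in K_0$ then $c\in W_v$, so $W_u$ and $W_v$ cannot be disjoint, and
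hence $c\in[x]_R$. Likewise $n\in K_1$ gives $c\in[y]_R$. So $h(n)=c$ is a
link.

Conversely, let $h$ be a link. Given $u,v$, use the Recursion Theorem to
compute $n$ such that $\phi_n(0)$ waits for $h(n)$ to enter $W_u$ or $W_v$,
and outputs $1$ or $0$ respectively. Suppose that $W_u\supseteq[x]_R$ and
$W_v\supseteq[y]_R$ are disjoint. If $h(n)\in W_u$ then $n\in K_1$, so
$h(n)\in W_v$, which is impossible. Symmetrically $h(n)\notin W_v$. So
$p(u,v)=h(n)$ is productive.
\end{proof}

\begin{lemma}\label{lem:switch}
Let $R$ be a non-trivial ceer.
\begin{enumerate}
\item $R$ is e.i.\ if and only if for all $x,y$ there is a link from $x$ to
  $y$.
\item If $R$ has a weak switch then $R$ is u.e.i.
\item $R$ is u.f.p.\ if and only if $R$ has a switch.
\end{enumerate}
In particular, u.f.p.\ implies u.e.i., which implies e.i.
\end{lemma}

\begin{proof}
Items (1) and (2) follow from Lemma~\ref{lem:link}. For (3), if $k$ is a
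totalizer put $\sigma(x,y,n)=k(\{x,y\},e,n)$, where $\phi_e$ takes the value
$x$ on $K_0$ and the value $y$ on $K_1$. Then $\sigma$ is a switch.

Conversely let $\sigma$ be a switch, and let $D=\{d_1,\ldots,d_m\}$, $e$ and
$x$ be given. We may assume $m\ge1$. Let $j^*$ be the first $j$, if any, for
which we see that $\phi_e(x)$ converges and is equivalent to $d_j$. For $j<m$
compute an index $n_j$ which lies in $K_0$ if $j^*=j$, and lies in $K_1$ if
$j^*$ is defined and different from $j$. Put
\[
y_m=d_m,\qquad y_j=\sigma(d_j,y_{j+1},n_j)\quad(1\le j<m),
\]
and $k(D,e,x)=y_1$. If $j^*$ is defined then $y_1,\ldots,y_{j^*},d_{j^*}$ are
all equivalent. So $k$ is a totalizer.
\end{proof}

The following characterization is due to Montagna~\cite{Montagna} and
Bernardi and Montagna~\cite{BM}; see also Lachlan~\cite{Lachlan}. We include
a proof for the reader's convenience.

\begin{fact}\label{fact:Montagna}
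A ceer $R$ satisfies $R\simeq\PE$ if and only if it is u.f.p.\ and has a
diagonal function.
\end{fact}

\begin{proof}
Negation is a diagonal function for $\PE$. By Rosser's method there is a
formula $\rho(v)$ such that $PA$ proves $\rho(\bar n)$ for $n\in K_0$ and
refutes it for $n\in K_1$. Then
$(\alpha\wedge\rho(\bar n))\vee(\beta\wedge\neg\rho(\bar n))$ defines a
switch for $\PE$. Both properties are invariant under $\simeq$, so it remains
to see that any two ceers having them are computably isomorphic.

Let $R$ have a totalizer $k$ and a diagonal function $\delta$. From a finite
set $D$ we can compute a number $c$ inequivalent to all members of $D$.
Indeed, let $c=\delta(k(D,e,0))$, where by the Recursion Theorem $\phi_e(0)$
waits until $c$ is equivalent to some $d\in D$ and then outputs $d$. If the
wait ended, we would have $k(D,e,0)\rel{R}c$, against the choice of $\delta$.

Now let $S$ be any ceer, suppose that $x_i\rel{S}x_j\Leftrightarrow
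y_i\rel{R}y_j$ for $i,j<m$, and let $x_m$ be given. Take $c$ as above for
$D=\{y_i:i<m\}$, and put $y_m=k(D\cup\{c\},e,0)$, where now $\phi_e(0)$ waits
for some $i<m$ with $x_m\rel{S}x_i$ or $y_m\rel{R}y_i$. It outputs $y_i$ if
the former is seen first, and $c$ if the latter is seen first. The output $c$
is impossible, as it would give $c\rel{R}y_m\rel{R}y_i$. Hence
$x_i\rel{S}x_j\Leftrightarrow y_i\rel{R}y_j$ for all $i,j\le m$. The classes
of $R$ are undecidable, hence infinite, so we may replace $y_m$ by an
equivalent number outside $D$. If $S$ too is u.f.p.\ and has a diagonal
function, then going back and forth yields the required permutation.
\end{proof}

\section{Examples of groups with links}\label{sct:examples}
The following groups will play the part that bounded lattices with $0$ and
$1$ effectively inseparable play in \cite{AS}.

\begin{defn}
A \emph{Miller group} is a non-trivial c.e.\ group which is the normal
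closure of a finite set $Z$ such that, for each $z\in Z$, there is a link
from $1$ to $z$.
\end{defn}

Clearly a free product of two finitely presented Miller groups is a Miller
group, and so is every non-trivial quotient of a Miller group by a c.e.\
normal subgroup. The name refers to the construction in \cite{Miller81},
which is also the source of the example in \cite{NS}. We recall this
construction in the form that we need. It rests on three classical embedding
theorems.

\begin{fact}\label{fact:embeddings}
\leavevmode
\begin{enumerate}
\item \textup{(Higman, Neumann and Neumann; see \cite[Section~IV.3]{LS}.)}
  A group presented by generators $g_0,g_1,\ldots$ and a c.e.\ set of
  relators embeds in a group presented by two generators and a c.e.\ set of
  relators, in such a way that a word for $g_n$ can be computed from $n$.
\item \textup{(Higman~\cite{Higman}.)} A group presented by finitely many
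  generators and a c.e.\ set of relators embeds in a finitely presented
  group.
\item \textup{(The Adian--Rabin construction; see
  \cite[Lemma~3.6]{Miller92}.)} If $z\ne1$ is an element of a finitely
  presented group $H$, then $H$ embeds in a finitely presented group which is
  the normal closure of $z$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:Miller}
Every finitely presented group $H$ embeds in a finitely presented Miller
group.
\end{lemma}

\begin{proof}
The group
\[
A=\langle z,c_0,c_1,\ldots\mid c_n=1\ (n\in K_0),\ c_n=z\ (n\in K_1)\rangle
\]
is free on $z$ and the $c_n$ with $n\notin K_0\cup K_1$. In particular
$z\neq1$. By items (1) and (2) of Fact~\ref{fact:embeddings}, $A$ embeds in a
finitely presented group $B$ in which a word for $c_n$ can be computed from
$n$. Apply item (3) to $H*B$ and $z$. The resulting group is the normal
closure of $z$, and $n\mapsto c_n$ is a link from $1$ to $z$.
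\end{proof}

\section{Effectively inseparable word problems and provable equivalence}

\subsection{E.i.\ groups vs.\ uniform finite precompleteness}
Nies and Sorbi~\cite{NS} used normal generation to pass from one e.i.\ pair
of classes to uniform effective inseparability. What is new in the next
theorem is that one can go on to (4) and (5).

\begin{thm}\label{thm:groups}
Let $G$ be a non-trivial c.e.\ group which is finitely generated, or merely
the normal closure of a finite set. The following are equivalent:
\begin{enumerate}
\item $G$ is a Miller group;
\item $=_G$ is e.i.;
\item $=_G$ is u.e.i.;
\item $=_G$ is u.f.p.;
\item ${=_G}\simeq\PE$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:switch} and the assumption on $G$ we have
$(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$. Multiplication by a fixed
non-trivial element is a diagonal function for $=_G$, so
$(4)\Leftrightarrow(5)$ by Fact~\ref{fact:Montagna}.

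Assume (1). Let $Z$ be as in the definition of a Miller group, and for each
of the finitely many $z\in Z$ fix a link $c_z$ from $1$ to $z$. Given $u,v$,
search for an equality
\[
u^{-1}v=_G\prod_{j=1}^m g_j^{-1}z_j^{\,e_j}g_j
\qquad(z_j\in Z,\ e_j=\pm1).
\]
This search always ends, whether or not $u=_Gv$. Using the first equality
found, define
\[
\sigma(u,v,n)=u\cdot\prod_{j=1}^m g_j^{-1}c_{z_j}(n)^{e_j}g_j.
\]
If $n\in K_0$ then every $c_{z_j}(n)$ equals $1$ in $G$, and so
$\sigma(u,v,n)=_Gu$. If $n\in K_1$ then every $c_{z_j}(n)$ equals $z_j$, and
so $\sigma(u,v,n)=_Guu^{-1}v=_Gv$. Thus $\sigma$ is a switch, and (4) holds
by Lemma~\ref{lem:switch}.
\end{proof}

We can now answer Question~\ref{q:NS}.

\begin{thm}\label{thm:main}
There are a finitely presented group $G$ and a computable bijection $f$ from
the words in the generators of $G$ and their inverses onto the sentences of
arithmetic such that, for all words $u,v$,
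\[
u=_Gv\Leftrightarrow PA\vdash f(u)\leftrightarrow f(v).
\]
Moreover, every finitely presented group embeds in such a group.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:Miller} and Theorem~\ref{thm:groups}.
\end{proof}

\subsection{Doing without inverses}
In a semigroup there need not be an identity element to which unwanted
factors can be sent. Effective inseparability lets us pad words instead.

\begin{thm}\label{thm:semigroups}
The word problem of a non-trivial finitely generated c.e.\ semigroup $S$ is
e.i.\ if and only if it is u.f.p.
\end{thm}

\begin{proof}
Let $X$ be a finite generating set. For each element of $S$ we can search for
an equal product of generators, so it is enough to treat $=_S$ as a relation
on the non-empty words over $X$. Assume that it is e.i. Then each class is
undecidable, hence infinite. So for each $x\in X$ we can fix a word
$p_x=_Sx$ of length at least $2$. Let $m$ be the greatest length of these
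words, and let $Y$ be the finite set of non-empty words of length at most
$m$. By Lemma~\ref{lem:switch}, for all $y,y'\in Y$ we can fix a link
$h_{y,y'}$ from $y$ to $y'$.

Given words $u,v$, let $\ell$ be the greater of their lengths. As long as $u$
is shorter than $\ell$, replace its first letter $x$ by $p_x$, and do the
same with $v$. Each replacement adds between $1$ and $m-1$ letters, so both
words end up with length between $\ell$ and $\ell+m-2$. Hence we can compute
factorizations into the same number of pieces
\[
u=_Sy_1\cdots y_\ell,\qquad v=_Sy'_1\cdots y'_\ell\qquad(y_j,y'_j\in Y).
\]
Then $\sigma(u,v,n)=h_{y_1,y'_1}(n)\cdots h_{y_\ell,y'_\ell}(n)$ is a switch.
Now both implications follow from Lemma~\ref{lem:switch}.
\end{proof}

\subsection{Doing without finite generation}\label{ssct:counter}
We now show that the finiteness assumptions of Theorems~\ref{thm:groups}
and~\ref{thm:semigroups} cannot be dropped. This answers
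Question~\ref{q:uei}.

\begin{thm}\label{thm:not-ufp}
There is a c.e.\ group $V$ of exponent $2$ whose word problem is u.e.i.\ but
not u.f.p. In particular, a u.e.i.\ ceer need not be u.f.p., even if it has a
diagonal function.
\end{thm}

The plan is to start from a vector space over the two-element field which
has, for each vector $w$ and each $n$, a basis vector $s(w,n)$ intended as
the $n$-th value of a link from $0$ to $w$. A weak switch requires nothing of
$s(w,n)$ once $w$ has become $0$. So if $w$ depends on a basis vector $a$
which is at our disposal, we may give up $a$ to make $w=0$, and thereby gain
$s(w,n)$. By repeating this exchange we shall gain control of the output of
any proposed switch.

We first set up the machinery. Let $\Sigma_0=\{a_0,a_1,\ldots\}$ be a set of
symbols, and let $\Sigma_{j+1}$ consist of $\Sigma_j$ together with a formal
symbol $s(w,n)$ for each finite $w\subseteq\Sigma_j$ and each $n\in\omega$.
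Put $\Sigma=\bigcup_j\Sigma_j$, and call the members of
$\Sigma\setminus\Sigma_0$ \emph{$s$-symbols}. Let $F$ be the vector space of
finite subsets of $\Sigma$, with symmetric difference as addition. We
identify a symbol $x$ with the vector $\{x\}$.

\begin{defn}
A \emph{configuration} consists of a cofinite set $B\subseteq\Sigma$, a
linear projection $r$ of $F$ onto the span of $B$, and a set $L\subseteq B$
consisting of all but finitely many of the $s$-symbols. The members of $L$
are \emph{live}. We draw an \emph{arrow} $x\to y$ if $x=s(w,n)$ is live and
$y\in r(w)$, and we require that there be no infinite path of arrows.

For $u\in F$, let $\dep(u)$ be the set of symbols which can be reached from a
member of $r(u)$ by a path of length $\ge0$. We say that $u$ is
\emph{secured} if there is $b\in r(u)\setminus L$ with
$b\notin\dep(r(u)+b)$.
\end{defn}

A configuration is given by a finite amount of data. By K\"onig's Lemma,
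$\dep(u)$ is finite and can be computed. If $u$ is secured then $r(u)\neq0$.
In the \emph{initial} configuration $B=\Sigma$, the map $r$ is the identity,
and all $s$-symbols are live. We use three operations on configurations.

\begin{itemize}
\item Let $x\in B$, and let $v\subseteq B$ be finite with $x\notin\dep(v)$.
  To \emph{eliminate $x$ in favor of $v$}, remove $x$ from $B$ and $L$, and
  replace $r(u)$ by $r(u)+x+v$ for every $u$ with $x\in r(u)$.
\item Let $x=s(w,n)$ be live and $\eps\in\{0,1\}$. To \emph{fire $x$ with
  value $\eps$}, eliminate $x$ in favor of $\eps\, r(w)$. This is allowed
  because there is no cycle of arrows.
\item Let $x=s(w,n)$ be live, with $r(w)=0$. To \emph{release $x$}, remove it
  from $L$.
\end{itemize}

An elimination enlarges $\ker r$, and puts $x+v$ into it. It creates no
infinite path: every new arrow leads into $v$, and from there on a path stays
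in $\dep(v)$, where no arrow has changed. So each operation yields a
configuration.

\begin{lemma}\label{lem:stable}
Let $u\in F$. Suppose that we fire any live symbol, or that we eliminate or
release a symbol outside $\dep(u)$. Then $\dep(u)$ does not grow, and if $u$
was secured then it remains secured.
\end{lemma}

\begin{proof}
In the second case neither $r(u)$, nor the live members of $\dep(u)$, nor the
arrows leaving them are affected.

Suppose that we fire $x$. For any $u'$, a symbol can enter $r(u')$ only if
$x\in r(u')$ and there was an arrow from $x$ to that symbol. So no set
$\dep(u')$ grows. Let $b$ witness that $u$ was secured, and let $v=r(u)+b$,
computed before the firing. Then $b\ne x$, since $b$ is not live. After the
firing we have $r(u)=b+r(v)$, and still $b\notin\dep(v)=\dep(r(v))$. So $b$
is still a witness.
\end{proof}

\begin{lemma}\label{lem:secure}
Let $a\in\dep(u)\setminus L$. We can effectively find a finite sequence of
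eliminations and releases after which $u$ is secured, and such that:
\begin{enumerate}
\item each symbol eliminated is either $a$ or a symbol released earlier in
  the sequence;
\item if $a\notin\dep(u')$ at the outset, then no operation is applied to a
  symbol which lies in $\dep(u')$ at that moment.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a symbol $b\in\dep(u)\setminus L$, starting with $b=a$, and we
argue by induction on the size of the finite set
\[
X=\{x\in\dep(u)\cap L: b\in\dep(x)\}.
\]
On a path from $r(u)$ to $b$, every symbol but the last lies in $X$. So if
$X=\emptyset$, then $b\in r(u)$ and no other member of $r(u)$ has a path to
$b$. In this case $u$ is secured.

Otherwise, choose $x=s(w,n)\in X$ with no arrow into $X$. Any $y\in r(w)$
other than $b$ with $b\in\dep(y)$ would lie in $X$. Hence $b\in r(w)$, and
$v=r(w)+b$ satisfies $b\notin\dep(v)$. In particular $\dep(v)$ is disjoint
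from $X$. Eliminate $b$ in favor of $v$. This makes $r(w)=0$. Release $x$,
and let $x$ be the new $b$. Note that $\dep(v)$ has not changed.

We check that the induction applies. The elimination changes the sets $r(u')$
only on symbols in $v\cup\{b\}$. An old path from $r(u)$ to $x$ lies within
$X$, which is disjoint from $v\cup\{b\}$, so it survives. Thus
$x\in\dep(u)\setminus L$. Conversely, a path from $r(u)$ to $x$ in the new
configuration avoids $v$, since $x\notin\dep(v)$. So it is an old path, and
it lies within $X$. Therefore the new set $X$ is contained in
$X\setminus\{x\}$.

Item (1) is clear. For (2), if $b\notin\dep(u')$ then also
$x\notin\dep(u')$, because $b\in\dep(x)$. The two operations leave $\dep(u')$
unchanged, so the new $b$ again lies outside it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:not-ufp}]
We build a computable sequence of configurations, beginning with the initial
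one. The kernels of the maps $r$ increase, so their union $N$ is a c.e.\
subspace of $F$. We let $V$ be $F$ with the congruence
$u=_Vv\Leftrightarrow u+v\in N$. The requirements, in order of priority, are
\[
P_i:\quad \phi_i \text{ is not a switch for } {=_V}.
\]
A requirement may hold a \emph{witness} $(a,n)$, and it may \emph{restrain} a
vector. To \emph{initialize} it is to cancel its witness and its restraint.

\medskip
\emph{Stage $t+1$.} First go through the first $t$ many $s$-symbols, in a
fixed computable listing. If $s(w,n)$ is live and $\phi_n(0)$ converges to
$\eps\in\{0,1\}$ within $t$ steps, fire $s(w,n)$ with value $\eps$. Then take
the least $i\le t$, if any, to which one of the following cases applies.
\begin{enumerate}
\item[(a)] $P_i$ has no witness. Give it a witness $(a,n)$, where $n$ is an
  unused controlled index, and $a\in\{a_1,a_2,\ldots\}$ is unused and lies
  outside $\dep(u')$ for all $u'$ restrained by the $P_j$ with $j<i$.
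\item[(b)] $P_i$ has a witness $(a,n)$, it restrains no vector, and
  $\phi_i(0,a,n)$ converges within $t$ steps to some $y\in F$. By
  Lemma~\ref{lem:secure}(1) the symbol $a$ has not been eliminated, so
  $r(a)=a$. Hence there is $\eps\in\{0,1\}$ such that $a\in r(u)$ for
  $u=y+\eps a$. Apply Lemma~\ref{lem:secure} to $a$ and $u$. Let $P_i$
  restrain $u$, set $\phi_n(0)=\eps$, and initialize all $P_j$ with $j>i$.
\end{enumerate}

\medskip
\emph{Verification.} The symbol $a_0$ is never eliminated, so $a_0\notin N$.
Thus $V$ is non-trivial, and $u\mapsto u+a_0$ is a diagonal function.

We claim that $\sigma(u,v,n)=u+s(u+v,n)$ is a weak switch. Suppose that
$w=u+v\notin N$ and $n\in K_\eps$. Then $s(w,n)$ is never released. By
Lemma~\ref{lem:secure}(1) it is never eliminated in case (b) either. So it
stays live until it is fired with value $\eps$, and then
$s(w,n)+\eps w\in N$. Hence $\sigma(u,v,n)=_Vu+\eps(u+v)$, which proves the
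claim. By Lemma~\ref{lem:switch}, $=_V$ is u.e.i.

By induction on $i$, each $P_i$ is initialized finitely often, receives
attention finitely often, and has a final witness $(a,n)$. If
$\phi_i(0,a,n)$ diverges then $P_i$ is satisfied. Otherwise case (b) is
carried out for this witness, and $u=y+\eps a$ becomes secured and is
restrained forever. Every later operation is either a firing, or is performed
for some $P_j$ with $j>i$ whose witness was chosen afterwards, and hence
outside $\dep(u)$. By Lemmas~\ref{lem:stable} and~\ref{lem:secure}(2), and
induction on the operations, $\dep(u)$ never grows and $u$ stays secured.
Therefore $u\notin N$, that is, $\phi_i(0,a,n)\neq_V\eps a$. As
$n\in K_\eps$, the function $\phi_i(0,a,\cdot)$ is not a link from $0$ to
$a$.

So $=_V$ has no switch, and by Lemma~\ref{lem:switch} it is not u.f.p.
\end{proof}

\section{Some applications}\label{sct:applications}
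A switch for a ceer is also a switch for every coarser ceer. So
Theorem~\ref{thm:groups} applies to other decision problems as soon as a
diagonal function is available.

\begin{cory}\label{cor:cosets}
Let $G$ be a Miller group and let $H$ be a proper c.e.\ subgroup, for
instance a proper finitely generated subgroup. Then the ceer $uH=vH$ is
computably isomorphic to $\PE$. In particular, so is the word problem of
every non-trivial finitely presented quotient of a finitely generated Miller
group.
\end{cory}

\begin{proof}
The ceer is coarser than $=_G$, and for any fixed $g\notin H$ it has the
diagonal function $u\mapsto ug$. Apply Fact~\ref{fact:Montagna}.
\end{proof}

\begin{cory}\label{cor:conjugacy}
Every finitely presented group embeds in a finitely presented group whose
word problem and conjugacy relation are both computably isomorphic to $\PE$.
\end{cory}

\begin{proof}
Embed the given group in a finitely presented Miller group $M$, and let
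$G=M*M$. Then $G$ is a Miller group, so $=_G$ and the coarser conjugacy
relation both have switches. Fix non-trivial elements $z_1,z_2$ of the two
factors. A word of length $\ell$ is conjugate to a cyclically reduced element
with at most $\ell$ syllables. By the conjugacy theorem for free products
\cite[Section~IV.1]{LS}, it is therefore not conjugate to
$(z_1z_2)^{\ell+1}$. This gives a diagonal function for conjugacy.
\end{proof}

Miller~\cite{Miller71} proved that isomorphism of finitely presented groups
is a universal ceer; see \cite{AHH,HRS} for recent related work. This ceer is
not computably isomorphic to $\PE$, since abelianization is a computable
invariant. On a suitable decidable set of presentations, however, it is. Here
the term $\bigvee(d\wedge c_d)$ of \cite{AS} reappears almost literally, with
free products as joins and quotients as meets.

\begin{cory}\label{cor:iso}
There is a decidable set $\mathcal C$ of finite group presentations such that
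the relation of presenting isomorphic groups, restricted to $\mathcal C$, is
computably isomorphic to $\PE$.
\end{cory}

\begin{proof}
Fix a finite presentation of a Miller group $M$. By
Theorem~\ref{thm:groups}, for each of its generators $x$ we can fix a link
$c_x$ from $1$ to $x$. Let $\mathcal C$ consist of the presentations obtained
from the standard presentation of some finite free power of $M$ by appending
finitely many relators. It is closed under free products, after renaming
generators and reordering relators, and isomorphism on it is a ceer.

For $P\in\mathcal C$, form $P_{n,0}$ by adding the relator $c_x(n)$ for every
generator $x$ of $P$, where $c_x(n)$ is written in the copy of $M$ to which
$x$ belongs. Form $P_{n,1}$ by adding the relators $c_x(n)x^{-1}$ instead. If
$n\in K_\eps$, then $P_{n,\eps}$ presents the same group as $P$, while
$P_{n,1-\eps}$ presents the trivial group. Hence
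\[
\sigma(P,Q,n)=P_{n,0}*Q_{n,1}
\]
is a switch. By Grushko's theorem, $P\mapsto P*M$ increases the minimal
number of generators, so it is a diagonal function. Apply
Fact~\ref{fact:Montagna}.
\end{proof}

\section{Computable isomorphism types of u.e.i.\ word problems}
By Theorem~\ref{thm:groups}, the u.e.i.\ word problems of finitely generated
groups fall into a single computable isomorphism type. The method of
Section~\ref{ssct:counter} shows that without finite generation there are
infinitely many types.

\begin{thm}\label{thm:types}
There are c.e.\ groups $V_0,V_1,\ldots$ of exponent $2$, all with u.e.i.\
word problem, such that for $k\ne l$ no computable function induces a
bijection from the classes of $=_{V_k}$ onto the classes of $=_{V_l}$.
\end{thm}

\begin{proof}
For each $k$ we build a sequence of configurations, called the $k$-th
\emph{board}. It determines $V_k$ as in the proof of
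Theorem~\ref{thm:not-ufp}. If a computable function induces a bijection on
classes, then by searching we get a computable function which induces the
inverse bijection. So it is enough to satisfy, for all $k\neq l$ and all
partial computable $f,g$, the following requirement:
\begin{quote}
it is not the case that $f,g$ are total, that $u=_{V_l}v$ implies
$g(u)=_{V_k}g(v)$, and that $g(f(u))=_{V_k}u$ for all $u$.
\end{quote}
List the requirements in order type $\omega$. At stage $t+1$ we fire symbols
as before on each of the first $t$ boards. We then let the requirement of
highest priority which can do so, among the first $t$, take its next step.
The steps for $(k,l,f,g)$ are as follows.
\begin{enumerate}
\item[(a)] Choose an unused $a\in\{a_1,a_2,\ldots\}$ which, on board $k$,
  lies outside $\dep(u')$ for all $u'$ restrained there with higher priority.
\item[(b)] Wait for $f(0)$ and $f(a)$ to converge. Choose an unused
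  controlled index $n$ such that $x=s(f(0)+f(a),n)$ is live on board $l$; all
  but finitely many $n$ have this property. Restrain $x$ on board $l$, and
  initialize all requirements of lower priority.
\item[(c)] Wait for $y=g(f(0)+x)$ to converge. Choose $\eps$ so that
  $a\in r(y+\eps a)$ on board $k$. Secure $y+\eps a$ there by
  Lemma~\ref{lem:secure}, and restrain it. Set $\phi_n(0)=\eps$, and
  initialize all requirements of lower priority.
\end{enumerate}
An initialized requirement drops its restraints and returns to step (a). As
before, each $V_k$ is non-trivial and has a weak switch, and each requirement
is initialized only finitely often.

Consider a requirement after its last initialization. If it waits forever
then it is satisfied. Otherwise, as before, $y+\eps a$ stays secured on board
$k$, so $y\neq_{V_k}\eps a$. On board $l$, by Lemmas~\ref{lem:stable}
and~\ref{lem:secure}(2), after step (b) no member of $\dep(x)$ is released.
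Since $x\in\dep(x)$ while $x$ is live, $x$ stays live until it is fired with
value $\eps$. Hence
\[
f(0)+x=_{V_l}f(0)+\eps\bigl(f(0)+f(a)\bigr)=f(\eps a).
\]
If the requirement failed, then applying $g$ would give
$y=_{V_k}g(f(\eps a))=_{V_k}\eps a$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{survey}
U.~Andrews, S.~Badaev, and A.~Sorbi, \emph{A survey on universal computably
enumerable equivalence relations}, Computability and Complexity, Lecture
Notes in Comput. Sci. 10010, Springer, 2017, 418--451.

\bibitem{AHH}
U.~Andrews, M.~Harrison-Trainor, and M.-C.~Ho, \emph{Two results on
complexities of decision problems of groups}, Internat. J. Algebra Comput.
\textbf{35} (2025), 311--327.

\bibitem{ceers}
U.~Andrews, S.~Lempp, J.~S.~Miller, K.~M.~Ng, L.~San Mauro, and A.~Sorbi,
\emph{Universal computably enumerable equivalence relations}, J. Symb. Log.
\textbf{79} (2014), 60--88.

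\bibitem{AS}
U.~Andrews and A.~Sorbi, \emph{Effective inseparability, lattices, and
pre-ordering relations}, arXiv:1901.06136, 2019.

\bibitem{BM}
C.~Bernardi and F.~Montagna, \emph{Equivalence relations induced by
extensional formulae: classification by means of a new fixed point property},
Fund. Math. \textbf{124} (1984), 221--233.

\bibitem{DSS}
V.~Delle Rose, L.~San Mauro, and A.~Sorbi, \emph{Word problems and ceers},
Math. Log. Q. \textbf{66} (2020), 341--354.

\bibitem{Higman}
G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc.
London Ser. A \textbf{262} (1961), 455--475.

\bibitem{HRS}
M.-C.~Ho, M.~Ritter, and L.~San Mauro, \emph{Isomorphism relations on classes
of c.e.\ algebras}, arXiv:2601.13005, 2026.

\bibitem{Lachlan}
A.~H.~Lachlan, \emph{A note on positive equivalence relations}, Z. Math.
Logik Grundlag. Math. \textbf{33} (1987), 43--46.

\bibitem{LS}
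R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer,
1977.

\bibitem{Miller71}
C.~F.~Miller III, \emph{On Group-Theoretic Decision Problems and Their
Classification}, Ann. of Math. Stud. 68, Princeton University Press, 1971.

\bibitem{Miller81}
C.~F.~Miller III, \emph{The word problem in quotients of a group}, Aspects of
Effective Algebra (J.~N.~Crossley, ed.), Upside Down A Book Co., 1981,
246--250.

\bibitem{Miller92}
C.~F.~Miller III, \emph{Decision problems for groups---survey and
reflections}, Algorithms and Classification in Combinatorial Group Theory,
Math. Sci. Res. Inst. Publ. 23, Springer, 1992, 1--59.

\bibitem{Montagna}
F.~Montagna, \emph{Relatively precomplete numerations and arithmetic}, J.
Philos. Logic \textbf{11} (1982), 419--430.

\bibitem{NS}
A.~Nies and A.~Sorbi, \emph{Calibrating word problems of groups via the
complexity of equivalence relations}, Math. Structures Comput. Sci.
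\textbf{28} (2018), 457--471.

\bibitem{PK}
M.~B.~Pour-El and S.~Kripke, \emph{Deduction-preserving ``recursive
isomorphisms'' between theories}, Fund. Math. \textbf{61} (1967), 141--163.

\bibitem{Smullyan}
R.~M.~Smullyan, \emph{Theory of Formal Systems}, Ann. of Math. Stud. 47,
Princeton University Press, 1961.

\bibitem{Soare}
R.~I.~Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\end{thebibliography}

\end{document}
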